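\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\FAlg}{\mathrm{FAlg}}
\newcommand{\AlmostEnt}{\mathrm{AE}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{\textbf{Folded-Algebraic Matroids: Characteristic Rigidity by Power Series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
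\maketitle

\begin{abstract}
Khazaei proved that Gordon's rank-three matroid $M(p)$ is folded algebraic over a field exactly when that field has characteristic $p$. The proof reconstructs algebraic groups by means of the group-configuration theorem and compares them up to isogeny. We give a short proof, valid for all primes, fields, and folding degrees, that uses only textbook commutative algebra. After expansion at a general point, every basis of the matroid becomes a system of coordinates for one ring of fractional power series. Two successive projections then define a map of period $p$ that preserves leading terms, and summing over an orbit gives $p=0$ in the field. We also give a direct proof of Khazaei's consequence that a $3$-connected matroid on $13$ elements is almost entropic but not folded algebraic.
\end{abstract}

\section{Introduction}\label{sec:intro}

An algebraic representation of a matroid expresses rank as transcendence degree. Khazaei~\cite{Khazaei} introduced a version in which each element is assigned a finite tuple, or \emph{packet}, of field elements, and transcendence degree equals $t$ times rank for a fixed $t\ge1$. The matroids with such a representation form the class $\FAlg$ of \emph{folded-algebraic} matroids. This class includes all algebraic and all multilinear matroids. By a theorem of Mat\'u\v{s}~\cite{Matus2024}, it lies in the class $\AlmostEnt$ of almost-entropic matroids.

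This paper gives new proofs of the two principal results of~\cite{Khazaei}. The first says that the two classes differ.

\begin{theorem}[Connected separation; Khazaei]\label{thm:separation}
We have $\FAlg\subsetneq\AlmostEnt$. The difference contains a simple $3$-connected matroid $C_{2,3}$ of rank three with $13$ elements.
\end{theorem}

It rests on the second, which is the main theorem of~\cite{Khazaei}. Let $M(p)$ be Gordon's matroid on $2p+3$ points~\cite{Gordon}, also called the Reid geometry.

\begin{theorem}[Characteristic rigidity; Khazaei]\label{thm:rigidity}
Let $p$ be a prime, $K$ a field, and $t\ge1$. Then $M(p)$ is $t$-fold algebraic over $K$ if and only if $\chr K=p$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:rigidity} known to us is the original one. It applies the group-configuration theorem and its abelian refinement~\cite{Pillay,BaysHilsMoosa,BaysBreuillard} to $p$ seven-point subconfigurations. The resulting algebraic groups are mapped to a common quotient by a comparison theorem of Boege--Yashfe~\cite{BoegeYashfe}, and a second use of that theorem shows that $p$ annihilates the quotient. Our proof uses none of these theorems and constructs no algebraic group.

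Here is the argument in outline. Expand the packets as power series at a general point. In characteristic $q>0$, allow exponents whose denominators are powers of $q$. Then every basis of the matroid is a system of coordinates for the same ring, so one can project from a point onto a line by setting the packet of that point to zero. The matroid $M(p)$ has two long lines meeting in a point $A$, and two further points $X,Y$. Projecting from $Y$ and then back from $X$ gives a ring homomorphism $\sigma$ that cycles the other $p$ points of one long line. Because $A,X,Y$ are collinear, $\sigma$ preserves the terms of lowest degree in the packet of $A$. For a coordinate $s$ of one of the cycled points, the series $g=\sigma s-s$ is nonzero and satisfies
\[
g+\sigma g+\dots+\sigma^{p-1}g=0.
\]
All $p$ summands have the same lowest terms, so $p=0$ in $K$.

Section~\ref{sec:classes} fixes terminology, lists the algebraic facts used, and discusses earlier work. Section~\ref{sec:Mp} records the incidences of $M(p)$. Theorem~\ref{thm:rigidity} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:separation} in Section~\ref{sec:separation}.

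\section{Representation classes and background}\label{sec:classes}

\subsection{Terminology and representation classes}

A matroid $M$ has finite ground set $E$, rank function $r$, and closure operator $\cl$. It is \emph{simple} if all sets of size at most two are independent. A \emph{$k$-separation} is a partition $(U,U')$ of $E$ with $|U|,|U'|\ge k$ and $r(U)+r(U')\le r(E)+k-1$. A matroid without $1$- or $2$-separations is \emph{$3$-connected}. For a family $(x_e)_{e\in E}$ and $U\subseteq E$, we write $x_U=(x_e)_{e\in U}$.

\begin{definition}[Folded algebraic]
The matroid $M$ is \emph{$t$-fold algebraic over $K$} if some extension field of $K$ contains finite tuples $x_e$ with
\[
\trdeg_K K(x_U)=t\,r(U)\qquad(U\subseteq E).
\]
The class $\FAlg$ consists of the matroids with this property for some $K$ and some $t\ge1$.
\end{definition}

These transcendence degrees do not change if $K$ is replaced by its algebraic closure, or if $x_e$ is replaced by a transcendence basis of $K(x_e)$ over $K$. For a loopless matroid we may therefore take every packet to have exactly $t$ entries.

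\begin{definition}[Almost entropic]
An \emph{entropy function} on $E$ is a function $U\mapsto H(\xi_U)$, where the $\xi_e$ are jointly distributed random variables with finitely many values. A matroid belongs to $\AlmostEnt$ if its rank function is in the closed convex cone generated by the entropy functions.
\end{definition}

\subsection{Algebraic input}

The \emph{characteristic exponent} of a field is its characteristic if that is positive, and $1$ otherwise. Theorem~\ref{thm:rigidity} needs only the following standard facts; see~\cite{Eisenbud} and~\cite[Section~I.5]{Hartshorne}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:sep} If $z$ is algebraic over a field of characteristic exponent $q$, then $z^{q^n}$ is separable over that field for all large $n$.
\item\label{F:smooth} Over an algebraically closed field $K$, every nonempty open subset of an irreducible $m$-dimensional variety contains a smooth $K$-point. The completed local ring at such a point is isomorphic to $K[[T_1,\dots,T_m]]$.
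\item\label{F:hensel} (Hensel's lemma.) Let $G$ be a polynomial in one variable over a complete Noetherian local ring with maximal ideal $\fm$. If $G(0)\in\fm$ and $G'(0)\notin\fm$, then $G$ has exactly one root in $\fm$.
\item\label{F:dim} Integral ring extensions preserve Krull dimension. The ring $K[[T_1,\dots,T_m]]$ is a domain of dimension $m$, so its quotient by a nonzero ideal has dimension less than $m$.
\end{enumerate}

\subsection{Earlier work}

The case $t=1$ of Theorem~\ref{thm:rigidity} is due to Gordon~\cite{Gordon}, and for $p=2$ to Lindstr\"om~\cite{Lindstrom}. The multilinear case appears in Ben-Efraim~\cite{BenEfraim}. The methods closest to ours are Ingleton's linearization in characteristic zero~\cite{Ingleton} and its extensions by Frobenius twists, due to Lindstr\"om~\cite{Lindstrom} and Bollen--Draisma--Pendavingh~\cite{BDP}. These pass to a tangent space at a general point. We keep the whole expansion at that point, and so never have to choose a twist.

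The individual devices in our proof are classical. Inverting Frobenius to remove inseparability is familiar from Serre's quasi-algebraic groups~\cite{Serre}. Treating correspondences as maps between infinitesimal neighborhoods is a theme of Zariski geometries~\cite{HrushovskiZilber}. The composite of two projections is von Staudt's construction of a translation. Our last step is the usual reason why a nontrivial formal automorphism tangent to the identity cannot have order invertible in the field; compare~\cite{Camina}. Our contribution is to combine these devices into a proof of Theorem~\ref{thm:rigidity}.

\section{The classical matroids \texorpdfstring{$M(p)$}{M(p)}}\label{sec:Mp}

In the notation of~\cite{Khazaei}, $M(p)$ is the matroid of the following vectors in $\mathbb F_p^3$, where $i$ ranges over $\mathbb F_p$:
\begin{equation}\label{eq:vectors}
A=(1,0,0),\quad X=(0,0,1),\quad Y=(1,0,1),\quad S_i=(i,1,0),\quad R_i=(i,1,1).
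\end{equation}
For $p=2$ this is the Fano plane.

\begin{proposition}[Incidences]\label{prop:lines}
The matroid $M(p)$ is simple, and $\{A,X,S_0\}$ and $\{A,Y,R_0\}$ are bases. Moreover, $Y\in\cl\{A,X\}$, and for every $i$,
\[
S_i\in\cl\{A,S_0\}\cap\cl\{Y,R_{i+1}\},\qquad
R_i\in\cl\{A,R_0\}\cap\cl\{X,S_i\}.
\]
\end{proposition}
\begin{proof}
No two of the vectors are proportional, and both triples have determinant $\pm1$. The closure relations follow from $Y=A+X$, $S_i=S_0+iA=R_{i+1}-Y$, and $R_i=R_0+iA=S_i+X$.
\end{proof}

If $\chr K=p$, take three disjoint $t$-tuples $u_1,u_2,u_3$ of indeterminates and assign the packet $e_1u_1+e_2u_2+e_3u_3$ to each vector $(e_1,e_2,e_3)$ in~\eqref{eq:vectors}. The transcendence degree of a set of linear forms is its linear rank, so this is a $t$-fold algebraic representation over $K$. This proves the ``if'' direction of Theorem~\ref{thm:rigidity}.

\section{Characteristic rigidity}\label{sec:proof}

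For the other direction we may assume that $K$ is algebraically closed. Let $q$ be its characteristic exponent.

\subsection{Every basis is a coordinate system}

Suppose that $x_e$, $e\in E$, are $t$-tuples in the maximal ideal of a power series ring $\cO$ over $K$. For $J\subseteq E$, let $T_J$ be a tuple of $t|J|$ indeterminates. We write $K[[x_J]]$ for the image of the substitution $K[[T_J]]\to\cO$, $T_J\mapsto x_J$.

\begin{lemma}[Formal coordinates]\label{lem:coordinates}
Let $M$ be loopless and $t$-fold algebraic over $K$. There are a power series ring $\cO$ over $K$, $t$-tuples $x_e$ in its maximal ideal, and a power $Q$ of $q$ such that, for every independent set $I$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $J\subseteq\cl(I)$ and $f\in K[[x_J]]$, then $f^Q\in K[[x_I]]$;
\item the substitution $K[[T_I]]\to K[[x_I]]$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
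Start with a representation by $t$-tuples $x_e$. Consider the finitely many pairs $(I,z)$ in which $I$ is independent and $z$ is an entry of $x_{\cl(I)}$. In each pair, $z$ is algebraic over $K(x_I)$. By~\ref{F:sep}, one power $Q$ of $q$ makes $z^Q$ separable over $K(x_I)$ for all pairs. Clearing denominators in the minimal polynomial gives $F=F_{I,z}\in K[T_I,Z]$ with
\begin{equation}\label{eq:relation}
F(x_I,z^Q)=0,\qquad \frac{\partial F}{\partial Z}(x_I,z^Q)\ne0.
\end{equation}

The domain $K[x_E]$ is the coordinate ring of an irreducible variety of dimension $m=t\,r(E)$. By~\ref{F:smooth}, it has a smooth point at which none of the derivatives in~\eqref{eq:relation} vanishes. Subtract constants from the entries of $x_E$ so that this point is the origin. Since $(z-c)^Q=z^Q-c^Q$, the relations~\eqref{eq:relation} persist after translating the variables of each $F$, and now
\[
F(0,0)=0,\qquad \frac{\partial F}{\partial Z}(0,0)\ne0.
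\]
Let $\cO$ be the completed local ring at the origin. It is a power series ring in $m$ variables, and $\cO=K[[x_E]]$.

By~\ref{F:hensel} in $K[[T_I]]$, there is a series $\varphi$ without constant term such that $F(T_I,\varphi)=0$. Both $\varphi(x_I)$ and $z^Q$ are roots of $F(x_I,Z)$ in the maximal ideal of $\cO$. The uniqueness in~\ref{F:hensel} gives $z^Q=\varphi(x_I)$. If $J\subseteq\cl(I)$ and $f\in K[[x_J]]$, then $f^Q$ is a power series in such elements $z^Q$. This proves~(i).

For~(ii), we may enlarge $I$ to a basis. By~(i) with $J=E$, the ring $\cO$ is integral over $K[[x_I]]$. Thus $K[[x_I]]$ has dimension $m=t|I|$, and the substitution has zero kernel by~\ref{F:dim}.
\end{proof}

To remove the exponent $Q$, we adjoin roots. Let $\Omega$ be an algebraic closure of the fraction field of $\cO$. The map $f\mapsto f^q$ is an automorphism of $\Omega$, so
\[
P_J=\{f\in\Omega: f^{q^n}\in K[[x_J]]\text{ for some }n\ge0\}
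\]
is a subring for each $J\subseteq E$. Put $P=P_E$. For independent $I$, Lemma~\ref{lem:coordinates}(i) gives
\begin{equation}\label{eq:closure}
J\subseteq\cl(I)\quad\Longrightarrow\quad P_J\subseteq P_I.
\end{equation}
In particular, $P_I=P$ for every basis $I$. Since $K$ is perfect, the $q^n$th root of a power series can be taken term by term. Hence Lemma~\ref{lem:coordinates}(ii) gives
\begin{equation}\label{eq:expansion}
P_I=\bigcup_{n\ge0}K[[x_I^{1/q^n}]]\qquad(I\text{ independent}).
\end{equation}
That is, each element of $P_I$ is uniquely a formal series in $x_I$ whose exponents are nonnegative and have a common denominator $q^n$. For $I'\subseteq I$, the subring $P_{I'}$ consists of the series that involve only $x_{I'}$.

Let $\fn_J$ be the ideal of $P$ generated by all $z^{1/q^n}$, where $z$ is an entry of $x_J$ and $n\ge0$. For disjoint sets $I,J$, separating the monomials that involve $x_J$ from those that do not gives
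\begin{align}
P_{I\cup J}&\subseteq P_I+\fn_J &&\text{if $I\cup J$ is independent},\label{eq:split}\\
P&=P_I\oplus\fn_J &&\text{if $I\cup J$ is a basis}.\notag
\end{align}
In the second case, setting $x_J=0$ is a ring homomorphism $P\to P_I$ that fixes $P_I$ pointwise and has kernel $\fn_J$. We call it a \emph{projection}.

\subsection{Two projections and the cycle}

Suppose now that $M(p)$ is $t$-fold algebraic over $K$, and apply this construction to it. We omit braces and commas in subscripts. The two bases in Proposition~\ref{prop:lines} provide projections
\[
\alpha:P\to P_{AR_0},\qquad \beta:P\to P_{AS_0},\qquad \pi:P\to P_{S_0},
\]
with kernels $\fn_Y$, $\fn_X$, and $\fn_{AX}$, respectively. Put $\sigma=\beta\alpha:P\to P_{AS_0}$.

\begin{lemma}[The cyclic shift]\label{lem:shift}
The ring homomorphism $\sigma$ has the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
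\item it fixes $P_A$ pointwise;
\item $\pi\sigma=\pi$;
\item $\sigma(P_{S_i})\subseteq P_{S_{i+1}}$ for every $i\in\mathbb F_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\alpha$ and $\beta$ fix $P_A$ pointwise, which gives~(a).

Let $y$ be an entry of $x_Y$. Since $Y\in\cl\{A,X\}$, the element $y^Q$ is a power series in $x_A,x_X$. It lies in the maximal ideal of $\cO$, so it has no constant term, and $\pi(y^Q)=0$. As $P$ is a domain, $\pi$ kills $y$ and all its roots. Thus $\ker\pi$ contains $\fn_Y$ as well as $\fn_X$. Since $f-\alpha f\in\fn_Y$ and $f-\beta f\in\fn_X$ for every $f\in P$, we obtain $\pi\alpha=\pi\beta=\pi$, and hence~(b).

Finally, Proposition~\ref{prop:lines}, \eqref{eq:closure}, and~\eqref{eq:split} give
\[
P_{S_i}\subseteq P_{YR_{i+1}}\subseteq P_{R_{i+1}}+\fn_Y,\qquad
P_{R_{i+1}}\subseteq P_{XS_{i+1}}\subseteq P_{S_{i+1}}+\fn_X.
\]
The map $\alpha$ kills $\fn_Y$ and fixes $P_{R_{i+1}}\subseteq P_{AR_0}$. The map $\beta$ kills $\fn_X$ and fixes $P_{S_{i+1}}\subseteq P_{AS_0}$. This proves~(c).
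\end{proof}

\subsection{Forcing the characteristic}

Let $s$ be an entry of $x_{S_0}$, and put $g=\sigma s-s\in P_{AS_0}$. By~(c), $\sigma s$ is a series in $x_{S_1}$ alone. Since $\{S_0,S_1\}$ is independent, uniqueness of expansions in $P_{S_0S_1}$ shows that $g\ne0$.

Going once around the cycle gives $\sigma^ps\in P_{S_0}$. The map $\pi$ fixes this ring, so~(b) yields $\sigma^ps=\pi\sigma^ps=\pi s=s$. Therefore
\begin{equation}\label{eq:orbit}
\sum_{i=0}^{p-1}\sigma^ig=\sigma^ps-s=0.
\end{equation}

Write $a=x_A$, and expand $g$ in $a$ and $x_{S_0}$ as in~\eqref{eq:expansion}. Its exponents lie in $q^{-n}\mathbb Z_{\ge0}$ for some $n$, so its monomials have a least total degree $d$ in $a$. Let $h\ne0$ be the part of $g$ of degree $d$ in $a$. Every monomial of $g$ is divisible by one of the finitely many monomials $a^\nu$ with $\nu\in(q^{-n}\mathbb Z_{\ge0})^t$ and $|\nu|=d$. On $P_{AS_0}$, the map $\pi$ sets $a=0$. We can thus write
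\[
g=\sum_{|\nu|=d}a^\nu g_\nu\quad(g_\nu\in P_{AS_0}),
\qquad
h=\sum_{|\nu|=d}a^\nu\pi(g_\nu).
\]
By~(a), $\sigma^ig=\sum_\nu a^\nu\sigma^i(g_\nu)$. Its part of degree $d$ in $a$ is $\sum_\nu a^\nu\pi(\sigma^ig_\nu)$, which equals $h$ by~(b). Taking the part of degree $d$ in~\eqref{eq:orbit} gives $ph=0$. Since $h\ne0$, we conclude that $\chr K=p$. This completes the proof of Theorem~\ref{thm:rigidity}.\qed

\section{The connected almost-entropic separation}\label{sec:separation}

Khazaei constructs $C_{2,3}$ by gluing $M(2)$ and $M(3)$ along a basis, and obtains almost-entropicity from closure theorems of Mat\'u\v{s}~\cite{Matus2018}. We start from the rank formula of that construction and realize it directly by random variables. This also shows that the formula defines a matroid.

Take copies of $M(2)$ and $M(3)$ with rank functions $r_2,r_3$, whose ground sets $E_2,E_3$ meet exactly in $B=\{A,S_0,X\}$. Then $E=E_2\cup E_3$ has $7+9-3=13$ elements. For $U\subseteq E$, put $U_p=U\cap E_p$ and
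\begin{equation}\label{eq:rank}
r(U)=\min_{U\cap B\subseteq J\subseteq B}\bigl(r_2(U_2\cup J)+r_3(U_3\cup J)-|J|\bigr).
\end{equation}

\subsection{A random realization}

The lower bound below is the collision estimate familiar from universal hashing~\cite{ILL}. Logarithms are to base two.

\begin{proposition}[Entropy approximation]\label{prop:entropy}
For every integer $N\ge2$, there are random variables $(\xi_e)_{e\in E}$ with $|H(\xi_U)-r(U)\log N|\le16$ for all $U\subseteq E$.
\end{proposition}
\begin{proof}
For $p=2,3$, choose an $\mathbb F_p$-vector space $W_p$ with $N\le|W_p|\le pN$. Let $f_{p,b}:\{1,\dots,N\}\to W_p$, for $b\in B$, be functions to be chosen later. In~\eqref{eq:vectors}, $B$ is the standard basis; write $(e_b)_{b\in B}$ for the coordinates of $e\in E_p$. For uniform $\omega\in\{1,\dots,N\}^B$, define
\[
\xi_b=\omega_b\quad(b\in B),\qquad
\xi_e=\sum_{b\in B}e_b\,f_{p,b}(\omega_b)\quad(e\in E_p\setminus B).
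\]
For $U\cap B\subseteq J\subseteq B$, the matrix $(e_b)$ with rows $e\in U_p\setminus B$ and columns $b\in B\setminus J$ has rank
\[
d_p=d_p(U,J)=r_p(U_p\cup J)-|J|\le3.
\]
Thus $r(U)$ is the minimum of $|J|+d_2+d_3$ over these $J$. Once $\omega_J$ is fixed, $\xi_U$ takes at most $|W_2|^{d_2}|W_3|^{d_3}$ values. Hence $H(\xi_U)\le r(U)\log N+3\log6$ for every choice of the functions.

For the lower bound, let $\omega'$ be an independent copy of $\omega$, and put
\[
\kappa_U=\Pr_{\omega,\omega'}[\xi_U(\omega)=\xi_U(\omega')].
\]
Jensen's inequality gives $H(\xi_U)\ge-\log\kappa_U$. Choose all values of all the functions $f_{p,b}$ independently and uniformly. The set $\{b:\omega_b=\omega'_b\}$ equals a given $J$ with probability at most $N^{-|J|}$, and a collision requires $J\supseteq U\cap B$. For any such pair $\omega,\omega'$, the differences $f_{p,b}(\omega_b)-f_{p,b}(\omega'_b)$ with $b\notin J$ are independent and uniform. A collision then has probability $|W_2|^{-d_2}|W_3|^{-d_3}$ over the choice of functions. Therefore
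\[
\mathbb E\,\kappa_U\le\sum_{U\cap B\subseteq J\subseteq B}N^{-|J|-d_2-d_3}\le8N^{-r(U)}.
\]
There are $2^{13}$ sets $U$, so some choice of functions satisfies $\sum_U N^{r(U)}\kappa_U\le2^{16}$. For this choice, $H(\xi_U)\ge r(U)\log N-16$ for every $U$.
\end{proof}

\subsection{The 13-element witness}

The remaining deductions follow~\cite{Khazaei}.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Mat\'u\v{s}'s theorem~\cite{Matus2024} states that every algebraic matroid is almost entropic. Apply it to the algebraic matroid of all the entries of a $t$-fold representation, group the random variables by packets, and divide by $t$. This gives $\FAlg\subseteq\AlmostEnt$.

By Proposition~\ref{prop:entropy}, the integer-valued function $r$ in~\eqref{eq:rank} is a limit of scaled entropy functions. It is therefore nonnegative, monotone, and submodular. The choice $J=U\cap B$ gives $r(U)\le|U|$. Hence $r$ is the rank function of an almost-entropic matroid $C_{2,3}$, and $r(E)=3$.

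Each term of~\eqref{eq:rank} is at least $r_p(U_p\cup J)$ for both $p=2$ and $p=3$, because $J$ is independent in the other factor. For $U\subseteq E_p$ this gives $r(U)\ge r_p(U)$, with equality attained at $J=U\cap B$. So $M(2)$ and $M(3)$ are restrictions of $C_{2,3}$. By Theorem~\ref{thm:rigidity}, no field admits folded-algebraic representations of both. Thus $C_{2,3}\notin\FAlg$.

A pair inside one factor has rank two. For a pair with one element in $E_2\setminus B$ and one in $E_3\setminus B$, the term $J=\varnothing$ equals two, and every other term is at least $r_2(U_2\cup J)\ge2$. Hence $C_{2,3}$ is simple.

In a $k$-separation with $k\le2$, both sides have rank at least $k$ by simplicity, and their ranks sum to at most $k+2$. Both sides would then have rank at most two, so each would contain at most three of the seven points of the Fano restriction. This is impossible, and $C_{2,3}$ is $3$-connected.
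\end{proof}

\section{Discussion}\label{sec:discussion}

In the linear representation of $M(p)$ with $t=1$, the map $\sigma$ is the translation $s\mapsto s+a$. Replacing the representative of $A$ by a Frobenius twist turns it into $s\mapsto s+a^p$ or $s\mapsto s+a^{1/p}$. A tangent space cannot distinguish the first map from the identity, and the second has no derivative. The leading-term argument treats all these cases alike, for packets of any size, because it allows the degree $d$ to be arbitrary.

The proof in~\cite{Khazaei} also produces an algebraic group underlying the representation. Our proof gives no such description, since the characteristic can be read off without it. Lemma~\ref{lem:coordinates}, on the other hand, applies to every loopless folded-algebraic matroid, including those that contain no group configuration. It would be interesting to know which other restrictions on folded-algebraic representations follow from composing its projections.

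\end{document}
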